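\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[left=2.9cm,right=2.9cm,top=3cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\mE}{{\mathbb E}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\1}{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Pairwise estimation of the interaction graph]
{A short proof of the error bounds for the pairwise estimation of a
neuronal interaction graph}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
In a network of spiking neurons with memory of variable length, the
existence and the sign of a synapse can be inferred from the spike trains
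of the two neurons concerned. De Santis, Galves, Nappo and Piccioni gave
an algorithm for this and proved that its error probabilities decay
exponentially with the observation time. We derive their theorem from two
short lemmas, a pathwise comparison with a Poisson process and a
supermartingale bound for stopped ratios. The assumptions, the estimators,
the slot length and the thresholds are unchanged, and the resulting bounds
are slightly better.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This note concerns the detection of synapses in the following model of a
neuronal network. Every neuron spikes at a rate which is a function of its
membrane potential. The potential adds up the excitatory and inhibitory
inputs sent by the presynaptic neurons, and returns to zero whenever the
neuron itself spikes. Models of this type go back to Galves and
L\"ocherbach (2013)~\cite{GL}, who worked in discrete time.

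Duarte et al.\ (2019)~\cite{DGLO} estimated the graph of interactions from
the joint history of many neurons. De Santis, Galves, Nappo and Piccioni
(2022)~\cite{DGNP} showed that two spike trains suffice to decide whether
neuron $j$ acts on neuron $i$. They cut time into short slots and compare
the frequency with which $i$ spikes after each of two patterns, which we
call \emph{triggers}: a spike of $i$, and a spike of $i$ followed by a
spike of $j$. Their main theorem gives explicit exponential bounds for the
probabilities of a wrong decision.

The proof in \cite{DGNP} goes through eight lemmas. The conditional
spiking probabilities are compared, up to multiplicative errors, with the
ones obtained by conditioning also on the silence of the presynaptic
neurons. These are estimated in turn, and the products of the error
factors are linearized. Then the probability of seeing too few triggers is
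bounded, and the outcomes at the successive triggers are compared with
binomial samples.

Two recent articles continue this work. De Santis, Galves, Nappo, Piccioni
and Pouzat~\cite{DGNPP} allow leakage and delayed inhibition. They too use
multiplicative comparisons and a separate bound on the number of triggers.
De Santis (2026)~\cite{DS} studies a different estimator, whose windows
start at the spikes themselves, and bounds its bias additively by splitting
according to whether some presynaptic neuron spikes. That splitting is the
closest precedent we know for Lemma~\ref{block} below.

Our proof treats the original estimator and rests on two observations.
First, after a trigger, neuron $i$ responds as a Poisson process would,
unless three independent rare events all occur. Multiplying their
probabilities bounds the bias for both triggers and for all types of
synapse at once. Second, there is no need to count the triggers. Each
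ratio is stopped when either its denominator or the time reaches a
prescribed level, and we use an exponential supermartingale which, on the
event of an error, is large in both cases. The Poisson construction is the
one used in \cite{DGNP}. Exponential supermartingales for dependent
indicators are classical, see Freedman (1973)~\cite{Freedman}, and were
applied to empirical transition probabilities with random denominators by
Garivier and Leonardi (2011)~\cite{GaLe}. Apart from the construction of
the process, we use only optional stopping at a bounded time and Markov's
inequality.

Section~\ref{defs} recalls the model and the algorithm and states the two
theorems of \cite{DGNP}, the second with improved constants.
Section~\ref{proof1} proves the first and Section~\ref{proof2} the second,
which is the main one.

\section{Definitions and main result}\label{defs}

The model is specified by
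\begin{itemize}
\item a finite set $I$ of \emph{neurons};
\item real \emph{synaptic weights} $w_{j\to i}$, for $i,j\in I$, with
$w_{i\to i}=0$;
\item \emph{spiking rate functions} $\phi_i:\R\to(0,\infty)$, for $i\in I$.
\end{itemize}
The excitatory, the inhibitory and all the \emph{presynaptic} neurons of
$i$ form the sets
\[
\V^i_+=\{j:w_{j\to i}>0\},\qquad \V^i_-=\{j:w_{j\to i}<0\},\qquad
\V^i=\V^i_+\cup\V^i_- ,
\]
and $d=\max_i|\V^i|\ge1$.

Let $N^i$ be the counting measure of the spikes of $i$. The
\emph{membrane potential} $U^i$ is the right-continuous process which is
set to $0$ at each spike of $i$, jumps by $w_{j\to i}$ at each spike of
$j\ne i$, and is otherwise constant. The initial vector $U(0)$ has an
arbitrary law, and we write $\mP_u$ when $U(0)=u$. The spikes form a
multivariate point process, without simultaneous points, in which $N^i$
has stochastic intensity $\phi_i(U^i(t-))$.

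\begin{assumption}\label{phi}
Each $\phi_i$ is nondecreasing, and
\begin{gather*}
\alpha=\min_{i}\inf_{u}\phi_i(u)>0,\qquad
\beta=\max_{i}\sup_{u}\phi_i(u)<\infty,\\
\delta=\min\{|\phi_i(w_{j\to i})-\phi_i(0)|:i\in I,\ j\in\V^i\}>0 .
\end{gather*}
\end{assumption}

Put
\[
s=\frac\alpha\beta,\qquad \tau=\frac\delta\beta,\qquad
\Delta^*=\frac{s^3\tau}{34d\beta},
\]
and note that $s+\tau\le1$. Fix two neurons $i\ne j$ and a length
$\Delta>0$. For $k\ge1$ the $k$th \emph{slot} is
$J_k=((k-1)\Delta,k\Delta]$, and we consider the events
\begin{align*}
A_k&=\{N^i(J_{2k-1})>0\}, & B_k&=A_k\cap\{N^i(J_{2k})>0\},\\
C_k&=\{N^i(J_{3k-2})>0,\ N^j(J_{3k-1})>0\}, &
D_k&=C_k\cap\{N^i(J_{3k})>0\}.
\end{align*}
The triggers are $A_k$ and $C_k$. The thresholds of \cite{DGNP} are
\begin{align*}
\xi_1(\Delta)&=\beta\Delta\left[\frac\tau5+\Big(9-\frac\tau{10}\Big)
\frac{d\beta\Delta}{s^2}\right],\\
\xi_2(\Delta)&=\beta\Delta\left[\frac\tau5+
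\Big(5+3s^2+\frac\tau{10}(5-3s^2)\Big)\frac{d\beta\Delta}{s^3}\right].
\end{align*}

\begin{theorem}\label{differenz}
Under Assumption~\ref{phi}, let $0<\Delta\le\Delta^*$ and $u,u'\in\R^I$,
and set
\[
\Gamma=\frac{\mP_u(D_1)}{\mP_u(C_1)}-\frac{\mP_{u'}(B_1)}{\mP_{u'}(A_1)} .
\]
Then $-\xi_1(\Delta)<\Gamma<\xi_2(\Delta)$ if $j\notin\V^i$, while
$\Gamma\le-\xi_1(\Delta)$ if $j\in\V^i_-$, and $\Gamma\ge\xi_2(\Delta)$ if
$j\in\V^i_+$.
\end{theorem}

The algorithm takes $\Delta=\Delta^*$ and replaces the two ratios by
frequencies observed before the time $T=3\Delta^*n$. Let
\[
t_n=\lceil\alpha\Delta^*n\rceil,\qquad
m_n=\left\lceil\frac{19}{20}(\alpha\Delta^*)^2
\Big(1-\frac\tau{10}\sqrt{\alpha\Delta^*}\Big)n\right\rceil .
\]
For a sequence of events $(E_k)$ write
$S^E(k)=\1_{E_1}+\dots+\1_{E_k}$. Define
\begin{align*}
R^i(n)&=\frac{S^B(\nu_A)}{S^A(\nu_A)}, &
\nu_A&=t_n\wedge\inf\{k:S^A(k)=m_n\},\\
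G^{j\to i}(n)&=\frac{S^D(\nu_C)}{S^C(\nu_C)}, &
\nu_C&=n\wedge\inf\{k:S^C(k)=m_n\}.
\end{align*}
These are the estimators of \cite{DGNP}, with the two cases of their
definition merged. A ratio $0/0$ may be given any value. The estimated
sets are
\begin{align*}
\hat\V^i_-(n)&=\{j\ne i:G^{j\to i}(n)-R^i(n)\le-\xi_1(\Delta^*)\},\\
\hat\V^i_+(n)&=\{j\ne i:G^{j\to i}(n)-R^i(n)\ge\xi_2(\Delta^*)\},
\end{align*}
and $\hat\V^i(n)=\hat\V^i_-(n)\cup\hat\V^i_+(n)$.

\begin{theorem}\label{main}
Under Assumption~\ref{phi}, let $n\ge1$ be an integer, $T=3\Delta^*n$, and
\[
\omega=\vartheta_0\,\frac{\tau^4s^9\beta}{d^2},\qquad \vartheta_0=10^{-6}.
\]
For every law of $U(0)$ and all $i\ne j$,
\begin{align*}
\mP\big(j\notin\hat\V^i(n)\big)&\ge1-4e^{-\omega T}
&&\text{if } j\notin\V^i,\\
\mP\big(j\in\hat\V^i_-(n)\big)&\ge1-2e^{-\omega T}
&&\text{if } j\in\V^i_-,\\
\mP\big(j\in\hat\V^i_+(n)\big)&\ge1-2e^{-\omega T}
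&&\text{if } j\in\V^i_+ .
\end{align*}
\end{theorem}

\begin{rem}
Theorem~2 of \cite{DGNP} has the factors $6,4,4$ in place of $4,2,2$, and
its proof gives
$\vartheta_0=19^2/(3\cdot116\cdot34^2\cdot10^3)<9\cdot10^{-7}$. It is
therefore contained in the statement above.
\end{rem}

\section{Proof of Theorem \ref{differenz}}\label{proof1}

We realize the process by thinning. Let $\Pi^v$, $v\in I$, be Poisson
measures of unit intensity on $(0,\infty)\times[0,\beta]$, independent of
each other and of $U(0)$. Go through their points in the order of time,
and declare a point $(t,x)$ of $\Pi^v$ to be a spike of $v$ when its
\emph{mark} $x$ is at most $\phi_v(U^v(t-))$. This standard construction
has the required intensities \cite{BM}, and the intensities determine the
law of the spikes given $U(0)$ \cite{Jacod}. Let $\calH_t$ be the
$\sigma$-algebra generated by $U(0)$ and by all the Poisson points up to
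time $t$.

The two triggers are handled together, by means of their length $\ell$ in
slots. Write $(E_k,F_k)=(A_k,B_k)$ if $\ell=1$, and $(E_k,F_k)=(C_k,D_k)$
if $\ell=2$. These events concern the \emph{block} of $\ell+1$ slots that
begins at the time $(\ell+1)(k-1)\Delta$. The rate of $i$ after an
undisturbed trigger will be seen to lie in the interval
\begin{equation}\label{ab}
[a,b]=\begin{cases}
[\phi_i(0)+\delta,\ \beta] & \text{if $\ell=2$ and $j\in\V^i_+$},\\
[\alpha,\ \phi_i(0)-\delta] & \text{if $\ell=2$ and $j\in\V^i_-$},\\
\{\phi_i(0)\} & \text{otherwise}.
\end{cases}
\end{equation}
By Assumption~\ref{phi}, $\alpha\le a\le b\le\beta$.

\begin{lemma}\label{block}
Let $0<\Delta\le\Delta^*$, $\ell\in\{1,2\}$, $k\ge1$ and
$t=(\ell+1)(k-1)\Delta$. Almost surely, $p_k=\mP(E_k\mid\calH_t)$ and
$r_k=\mP(F_k\mid\calH_t)/p_k$ satisfy
\[
p_k\ge(1-e^{-\alpha\Delta})^\ell,\qquad r_k\le\beta\Delta,\qquad
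a\Delta-\frac{\delta\Delta}{34}\le r_k\le b\Delta+\frac{\delta\Delta}{34}.
\]
\end{lemma}

\begin{proof}
Call \emph{cell} $(v,l)$ the restriction of $\Pi^v$ to the $l$th slot of
the block. The cells are independent of each other and of $\calH_t$. We
single out
\begin{itemize}
\item the \emph{trigger cells}: $(i,1)$ and, if $\ell=2$, also $(j,2)$;
\item the \emph{test cell} $(i,\ell+1)$;
\item the \emph{disturbing cells}: all $(v,l)$ with $v\in\V^i$ and
$l\le\ell+1$, except that $(j,2)$ is replaced by $(i,2)$ when $\ell=2$ and
$j\in\V^i$.
\end{itemize}
The three families are disjoint, since $i\notin\V^i$, and the last has at
most $3d$ members. Let $\overline E$ be the event that every trigger cell
is nonempty, $Q$ the event that the test cell has a mark larger than
$\alpha$, and $Z$ the event that some disturbing cell is nonempty. These
events are independent of each other and of $\calH_t$, and
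\[
\mP(Q)\le(1-s)\beta\Delta,\qquad \mP(Z)\le3d\beta\Delta .
\]
We have $E_k\subset\overline E$, and every point with mark at most
$\alpha$ is a spike. Hence, by the concavity of $1-e^{-x}$,
\[
p_k\ge(1-e^{-\alpha\Delta})^\ell\ge s^\ell(1-e^{-\beta\Delta})^\ell
\ge s^2\,\mP(\overline E).
\]

For $0\le x\le\beta$ let $Y_x$ be the event that the test cell has a mark
at most $x$. As $E_k$ is decided before the last slot,
$\mP(E_k\cap Y_x\mid\calH_t)=p_k(1-e^{-x\Delta})$. In particular
$F_k\subset E_k\cap Y_\beta$ gives $r_k\le\beta\Delta$. We claim that
\begin{equation}\label{sandwich}
\1_{E_k\cap Y_a}-\1_{\overline E\cap Q\cap Z}\ \le\ \1_{F_k}\ \le\
\1_{E_k\cap Y_b}+\1_{\overline E\cap Q\cap Z}.
\end{equation}
It suffices to check that $\1_{Y_a}\le\1_{F_k}\le\1_{Y_b}$ on
$E_k\setminus Q$ and on $E_k\setminus Z$. On $E_k\setminus Q$, each of the
three events occurs exactly when the test cell is nonempty. On
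$E_k\setminus Z$, neuron $i$ is reset in the first slot and ends that slot
with potential $0$. If $\ell=1$ or $j\notin\V^i$, the potential stays $0$.
Otherwise, during the second slot $i$ does not spike and receives input
from $j$ alone, so it enters the last slot with a positive integer
multiple of $w_{j\to i}$ as its potential. In all cases no input arrives
in the last slot. Up to its first spike there, $i$ thus has a constant
rate, which lies in $[a,b]$ by Assumption~\ref{phi}. This proves
\eqref{sandwich}.

Take conditional expectations in \eqref{sandwich} and divide by $p_k$:
\[
1-e^{-a\Delta}-\eta\le r_k\le1-e^{-b\Delta}+\eta,\qquad
\eta=\frac{3(1-s)}{s^2}\,d(\beta\Delta)^2 .
\]
Since $x-x^2/2\le1-e^{-x}\le x$ for $x\ge0$, and
$d(\beta\Delta)^2\le s^3\delta\Delta/34$, the distance from $r_k$ to
$[a\Delta,b\Delta]$ is at most
\[
\eta+\frac{(\beta\Delta)^2}2
\le\Big(3s(1-s)+\frac{s^3}2\Big)\frac{\delta\Delta}{34}
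\le\Big(3s-\frac52s^2\Big)\frac{\delta\Delta}{34}
\le\frac{\delta\Delta}{34}. \qedhere
\]
\end{proof}

Each of $\xi_1(\Delta)$ and $\xi_2(\Delta)$ has the form
$\delta\Delta\big(\frac15+\frac{\kappa}{34}\frac{\Delta}{\Delta^*}\big)$,
with $\kappa=(9-\frac\tau{10})s$ and
$\kappa=5+3s^2+\frac\tau{10}(5-3s^2)$ respectively. In both cases
$8s\le\kappa\le9$; for the second, note that
$5+3s^2-8s=(1-s)(5-3s)\ge0$. Hence, for $0<\Delta\le\Delta^*$,
\begin{equation}\label{thresholds}
\Big(\frac15+\frac{8s}{34}\,\frac{\Delta}{\Delta^*}\Big)\delta\Delta
\ \le\ \xi_1(\Delta),\ \xi_2(\Delta)\ \le\ \frac{\delta\Delta}2 .
\end{equation}
Nothing else about the thresholds will be used.

Now apply Lemma~\ref{block} with $k=1$ under $\mP_u$ and under $\mP_{u'}$.
It gives $|\Gamma|\le\frac1{17}\delta\Delta$ if $j\notin\V^i$,
$\Gamma\le-\frac{16}{17}\delta\Delta$ if $j\in\V^i_-$, and
$\Gamma\ge\frac{16}{17}\delta\Delta$ if $j\in\V^i_+$. Together with
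\eqref{thresholds}, this proves Theorem~\ref{differenz}. \qed

\begin{rem}
The cell $(i,2)$ is counted as disturbing because a further spike of $i$
in the second slot can erase the input from $j$. The proof of Lemma~2 in
the June 2021 version of \cite{DGNP} passes over this possibility. As we
have seen, accounting for it requires no change in the theorem.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{proof2}

The next lemma controls a stopped ratio whether or not its denominator
reaches the prescribed level.

\begin{lemma}\label{ratio}
Let $(\calG_k)_{k\ge0}$ be a filtration and, for $k\ge1$, let
$F_k\subset E_k$ be events in $\calG_k$. Suppose that, for some constants
$q,h\in(0,1]$,
\[
p_k:=\mP(E_k\mid\calG_{k-1})\ge q,\qquad
r_k:=\mP(F_k\mid\calG_{k-1})/p_k\le h .
\]
Let $m,L$ be positive integers and $\nu=L\wedge\inf\{k:S^E(k)=m\}$. Then,
for $0<\lambda\le1/8$ and either choice of sign,
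\begin{equation}\label{deviation}
\mP\Big(\pm\sum_{k=1}^{\nu}(\1_{F_k}-r_k\1_{E_k})\ge\lambda h\,S^E(\nu)\Big)
\le\exp\Big(-\frac{\lambda^2h}{7}\,(m\wedge qL)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $x=\pm\lambda$, $c=\lambda^2h/7$ and
\[
X_k=x(\1_{F_k}-r_k\1_{E_k})-6c\,\1_{E_k}.
\]
Taylor's formula gives
$e^x-1-x\le\frac12e^{1/8}\lambda^2\le\frac47\lambda^2$, whence
\[
e^{-xr_k}\big(1+r_k(e^x-1)\big)\le e^{r_k(e^x-1-x)}\le e^{4c}.
\]
As $1-e^{-2c}\ge2c-2c^2\ge c$, it follows that
\begin{align*}
\mE(e^{X_k}\mid\calG_{k-1})
&=1-p_k+p_k\,e^{-6c}e^{-xr_k}\big(1+r_k(e^x-1)\big)\\
&\le1-p_k(1-e^{-2c})\le1-cq\le e^{-cq}.
\end{align*}
So $M_k=\exp(X_1+\dots+X_k+cqk)$ is a supermartingale with $M_0=1$, and
$\mE M_\nu\le1$ because $\nu$ is a bounded stopping time. On the event in
\eqref{deviation} we have $X_1+\dots+X_\nu\ge(7c-6c)S^E(\nu)$. Since
either $S^E(\nu)=m$ or $\nu=L$, on that event
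\[
\log M_\nu\ge c\,\big(S^E(\nu)+q\nu\big)\ge c\,(m\wedge qL).
\]
Markov's inequality now gives \eqref{deviation}.
\end{proof}

Let $\Delta=\Delta^*$, $R=R^i(n)$ and $G=G^{j\to i}(n)$. Both estimators
have the form $S^F(\nu)/S^E(\nu)$ with $m=m_n$, where $(\ell,L)=(1,t_n)$
for $R$ and $(\ell,L)=(2,n)$ for $G$. By Lemma~\ref{block} we may apply
Lemma~\ref{ratio} to each of them, with
\[
\calG_k=\calH_{(\ell+1)k\Delta},\qquad q=(1-e^{-\alpha\Delta})^\ell,\qquad
h=\beta\Delta,\qquad \lambda=\frac{(1+2s)\tau}{17}.
\]
Here $\lambda<1/8$ because $(1+2s)\tau\le\tau+2s\le2$.

From $\alpha\Delta=s^4\tau/(34d)\le1/34$ we get
$1-e^{-\alpha\Delta}\ge\frac{67}{68}\alpha\Delta$ and
$1-\frac\tau{10}\sqrt{\alpha\Delta}\ge\frac{49}{50}$. Thus
$m\wedge qL\ge\frac9{10}(\alpha\Delta)^2n$ in both cases. Using
$n\Delta=T/3$ and $(1+2s)^2\ge8s$, we obtain
\begin{equation}\label{rate}
\begin{split}
\frac{\lambda^2h}7\,(m\wedge qL)
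&\ge\frac9{70}\cdot\frac{(1+2s)^2\tau^2}{17^2}\cdot
\frac{s^8\tau^2}{34^2d^2}\cdot\frac{\beta T}3\\
&\ge\frac{12}{35\cdot578^2}\cdot\frac{\tau^4s^9\beta}{d^2}\,T\ \ge\ \omega T .
\end{split}
\end{equation}

If $S^E(\nu)=0$, the event in \eqref{deviation} occurs, as both sides of
the inequality defining it vanish. Outside that event we may therefore
divide by $S^E(\nu)$ and insert the bounds on $r_k$ from
Lemma~\ref{block}. We find that each of the inequalities
\begin{equation}\label{twosides}
\frac{S^F(\nu)}{S^E(\nu)}>a\Delta-\varepsilon,\qquad
\frac{S^F(\nu)}{S^E(\nu)}<b\Delta+\varepsilon
\end{equation}
holds with probability at least $1-e^{-\omega T}$, where
\[
\varepsilon=\frac{\delta\Delta}{34}+\lambda h=\frac{3+4s}{34}\,\delta\Delta .
\]
By \eqref{thresholds}, both $\xi_1=\xi_1(\Delta^*)$ and
$\xi_2=\xi_2(\Delta^*)$ lie in $[2\varepsilon,\delta\Delta/2]$, and hence
in $[2\varepsilon,\delta\Delta-2\varepsilon]$. It remains to read $a$ and
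$b$ from \eqref{ab}.
\begin{itemize}
\item If $j\notin\V^i$, the four inequalities \eqref{twosides} for $G$ and
$R$ give $|G-R|<2\varepsilon$, so $j\notin\hat\V^i(n)$.
\item If $j\in\V^i_-$, the upper bound for $G$ and the lower bound for $R$
give $G-R<-\delta\Delta+2\varepsilon\le-\xi_1$, so $j\in\hat\V^i_-(n)$.
\item If $j\in\V^i_+$, the lower bound for $G$ and the upper bound for $R$
give $G-R>\delta\Delta-2\varepsilon\ge\xi_2$, so $j\in\hat\V^i_+(n)$.
\end{itemize}
A union bound over the four, two and two inequalities used proves
Theorem~\ref{main}. \qed

\begin{rem}
Keeping the factor $(1+2s)^2$ in \eqref{rate} shows that $\omega$ may be
multiplied by $(1+2s)^2/(8s)\ge1$. For small $s$, the guaranteed rate is
then of order $s^8$ rather than $s^9$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{BM}
P.~Br\'emaud and L.~Massouli\'e.
Stability of nonlinear Hawkes processes.
\emph{Ann. Probab.} 24 (1996), 1563--1588.

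\bibitem{DS}
E.~De Santis.
Synaptic classification via spike-triggered extrapolation.
Preprint, arXiv:2603.16884.

\bibitem{DGNP}
E.~De Santis, A.~Galves, G.~Nappo and M.~Piccioni.
Estimating the interaction graph of stochastic neuronal dynamics by
observing only pairs of neurons.
\emph{Stochastic Process. Appl.} 149 (2022), 224--247.
Numbering and constants are quoted from the June 2021 version,
arXiv:2106.07529.

\bibitem{DGNPP}
E.~De Santis, A.~Galves, G.~Nappo, M.~Piccioni and C.~Pouzat.
Estimating the interaction graph of a stochastic neuronal dynamics with
excitatory and inhibitory mechanisms of different type.
Preprint, arXiv:2612.46884.

\bibitem{DGLO}
A.~Duarte, A.~Galves, E.~L\"ocherbach and G.~Ost.
Estimating the interaction graph of stochastic neural dynamics.
\emph{Bernoulli} 25 (2019), 771--792.

\bibitem{Freedman}
D.~Freedman.
Another note on the Borel--Cantelli lemma and the strong law, with the
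Poisson approximation as a by-product.
\emph{Ann. Probab.} 1 (1973), 910--925.

\bibitem{GL}
A.~Galves and E.~L\"ocherbach.
Infinite systems of interacting chains with memory of variable
length---a stochastic model for biological neural nets.
\emph{J. Stat. Phys.} 151 (2013), 896--921.

\bibitem{GaLe}
A.~Garivier and F.~Leonardi.
Context tree selection: a unifying view.
\emph{Stochastic Process. Appl.} 121 (2011), 2488--2506.

\bibitem{Jacod}
J.~Jacod.
Multivariate point processes: predictable projection, Radon--Nikodym
derivatives, representation of martingales.
\emph{Z. Wahrsch. Verw. Gebiete} 31 (1975), 235--253.

\end{thebibliography}

\end{document}
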